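\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\tilde{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\ensuremath{\mathsf{\#P}}}
\newcommand{\FP}{\ensuremath{\mathsf{FP}}}
\newcommand{\red}{\preceq_T}
\newcommand{\subs}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vc}{vc}

\newtheorem{defi}{Definition}[section]
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Hardness of the Interlace Polynomial:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bl\"aser and Hoffmann (2007)
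  that the two-variable interlace polynomial is \SP-hard to evaluate
  almost everywhere. Their proof rests on Vertigan's classification of
  the Tutte polynomial of planar graphs. Ours reads off the number of
  vertex covers of a graph from a single coefficient, using only
  elementary linear algebra. The original statement needs a correction
  at the two points $(0,-1)$ and $(2,-1)$, where evaluation takes
  polynomial time. We prove all of its other assertions. The same
  argument also gives hardness on three of the four lines that it left
  open, with the exception of one point.
\end{abstract}

\section{Introduction}

The interlace polynomial grew out of a question about Euler circuits
in DNA sequencing. Its two-variable form $q(G;x,y)$, due to Arratia,
Bollob\'as and Sorkin \cite{ABS}, counts the induced subgraphs of $G$
by the rank and the nullity of their adjacency matrices over $\F_2$.
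Among its specializations are the vertex-nullity polynomial
$q_N(G;y)=q(G;2,y)$, the vertex-rank polynomial $q_R(G;x)=q(G;x,2)$
and the independent set polynomial $I(G;x)=q(G;1,1+x)$.

The definition of $q$ resembles that of the Tutte polynomial, and the
hardness of $q$ was derived from the hardness of the latter. The
purpose of this note is to derive it from the definition instead.

\subsection{Previous work}
\label{ssec:previous}

The main theorem of Bl\"aser and Hoffmann \cite[Section~4.3]{BH} makes
three assertions about the evaluation of $q$ at real algebraic points.
\begin{enumerate}
\item[(a)] On the line $x=y$ it takes polynomial time.
\item[(b)] At $(\xi,1)$, $\xi\neq1$, it is as hard as computing all
  coefficients of $q(G;x,1)$.
\item[(c)] It is \SP-hard outside the five lines $y=1$,
  $y-1=\pm(x-1)$, $y-1=\pm\sqrt2\,(x-1)$.
\end{enumerate}
Their proof of (c) has two sources of hardness. For the line $x=1$ it
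uses Valiant's theorem on counting independent sets \cite{Val}. For
all other points it uses Vertigan's theorem on the Tutte polynomial of
planar graphs \cite{Ver}, which is carried over to the line $x=2$ by
way of medial graphs, Euler circuits and circle graphs \cite{EMS}.
Three graph transformations (cloning, combs and cycles) then move the
hardness to the rest of the plane. Hoffmann's thesis \cite{Hof}
develops such transformations into a general method. Recently,
Whistler \cite{Whi} proved hardness on the line $y=1$, away from
$(1,1)$. We know of no earlier proof of (c) that avoids the Tutte
polynomial.

Assertion (c) is slightly too strong. It includes the points $(0,-1)$
and $(2,-1)$, at which $q$ can be evaluated in polynomial time
(Proposition~\ref{prop:easy}). At these two points it is therefore
false unless $\SP\subs\FP$.\footnote{We refer to the full version of
  \cite{BH}, which contains two slips in this connection. First,
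  Vertigan's theorem is quoted without the exceptional point
  $(-1,-1)$, where the Tutte polynomial is easy \cite{JVW}. Second,
  the line $y=-1$ is treated with an incorrect formula for adding
  $4$-cycles: applied to a single vertex, it gives
  $I(C_4;x)=1+3x+2x^2$ rather than $1+4x+2x^2$.}

\subsection{Our results}

Theorem~\ref{thm:main} contains (a), (b), and (c) at all points other
than these two. It also gives hardness on the lines $y-1=-(x-1)$ and
$y-1=\pm\sqrt2\,(x-1)$, apart from the trivial point $(1,1)$ and the
point $(2,0)$, which we leave undecided.

The new step is Lemma~\ref{lem:coefficient}. Take the incidence graph
of a system of linear equations and add one vertex for the right-hand
side. The resulting change of rank tells whether the system is
solvable. Comparing the interlace polynomials of the two graphs
therefore counts solvable subsystems, and for a suitable system the
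largest of these correspond to the vertex covers of a given graph.
This lemma replaces Vertigan's theorem and the whole passage from
planar graphs to circle graphs. The only outside result in our
hardness proof is Valiant's theorem, which \cite{BH} needs as well.

The other ingredients are known. Interpolation by cloning, the
polynomial $P$ below and the argument for (b) come from \cite{BH}. In
place of combs and cycles we use the fraternal twins of Traldi
\cite{Tra}, which generalize the true twins of \cite{EMS}. We include
proofs of all of these. Expressing a disjunction by three linear
equations is a folklore device. Extreme coefficients are a standard
source of hardness, as in the work of Provan and Ball \cite{PB}, and
the link between interlace polynomials of bipartite graphs and binary
matroids appears in \cite{AH}.

\section{Preliminaries}

\subsection{Interlace Polynomials}

Graphs are undirected and may have loops, but no multiple edges. For a
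graph $G=(V,E)$ and $A\subs V$, let $\rk(G[A])$ be the $\F_2$-rank of
the adjacency matrix of the subgraph induced by $A$. A loop is
recorded as a $1$ on the diagonal. We put $0^0=1$.

\begin{defi}[\cite{ABS,BH}]
  The interlace polynomials $q$ and $P$ are given by
  \begin{align*}
    q(G;x,y)&=\sum_{A\subs V}(x-1)^{\rk(G[A])}(y-1)^{|A|-\rk(G[A])},\\
    P(G;u,x)&=\sum_{A\subs V}x^{|A|}u^{\rk(G[A])}.
  \end{align*}
\end{defi}

Comparing the sums term by term, we get for $y\neq1$
\begin{equation}
  \label{eq:qP}
  q(G;x,y)=P\Bigl(G;\frac{x-1}{y-1},\,y-1\Bigr).
\end{equation}

\subsection{Evaluating Graph Polynomials}

Fix a field $\QQ\subs\R$ of finite degree over $\Q$. Greek letters
denote fixed elements of $\QQ$. We write $q(\xi,\upsilon)$ for the
problem of computing $q(G;\xi,\upsilon)$ from $G$, and likewise
$P(\mu,\lambda)$. If one argument is the indeterminate $x$, as in
$P(\mu,x)$ or $q(x,1)$, the problem asks for all coefficients. The
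symbol $\red$ stands for polynomial time Turing reducibility, and
hardness refers to this notion.

Let $\vc(G)$ be the number of vertex covers of a loopless graph $G$.
This is the number of satisfying assignments of the monotone formula
$\bigwedge_{\{v,w\}\in E}(z_v\vee z_w)$. By taking complements, it is
also the number of independent sets of $G$.

\begin{thm}[Valiant \cite{Val}]
  \label{thm:valiant}
  Computing $\vc(G)$ for loopless graphs $G$ is \SP-hard.
\end{thm}

An isolated vertex just doubles $\vc(G)$, so we may assume that there
is none.

\section{Two Graph Transformations}
\label{sec:transformations}

In this section we show that, with few exceptions, evaluating $P$ at
one point $(\mu,\lambda)$ suffices to compute it on the whole line
$u=\mu$.

\subsection{Clones and Twins}

Let $G=(V,E)$ have $n$ vertices and adjacency matrix $(m_{vw})$. The
graph $G_k$ has $k$ copies of each vertex of $G$. Its matrix entry for
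a copy of $v$ and a copy of $w$ is $m_{vw}$, also when $v=w$. The
graph $G'$ arises from $G_2$ by toggling, for every $v\in V$, the edge
between the two copies of $v$.

\begin{lem}[\cite{BH,Tra}]
  For every graph $G$ and every $k\geq1$,
  \begin{align}
    P(G_k;u,x)&=P\bigl(G;u,(1+x)^k-1\bigr), \label{eq:clone}\\
    P(G';u,x)&=(1+u^2x^2)^n\,
      P\Bigl(G;u,\frac{2x}{1+u^2x^2}\Bigr). \label{eq:twin}
  \end{align}
\end{lem}

\begin{proof}
  Repeated rows and columns do not affect the rank. So an induced
  subgraph of $G_k$ has rank $\rk(G[A])$, where $A$ is the set of
  vertices of which it contains at least one copy. The nonempty sets
  of copies of a vertex have total weight $(1+x)^k-1$. This gives
  \eqref{eq:clone}.

  Suppose that an induced subgraph of $G'$ contains both copies $a,a'$
  of some vertex. The sum of rows $a$ and $a'$ has ones in columns
  $a,a'$ and zeros elsewhere. Every other row has equal entries in
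  these two columns, so we can clear them with this sum. The block on
  $a,a'$ is
  $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ or
  $\bigl(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\bigr)$, hence
  deleting $a$ and $a'$ lowers the rank by exactly $2$. Now group the
  induced subgraphs by the set $A$ of vertices of which they contain
  exactly one copy. This gives
  \[ P(G';u,x)=\sum_{A\subs V}(2x)^{|A|}(1+u^2x^2)^{n-|A|}
     u^{\rk(G[A])}, \]
  which is \eqref{eq:twin}.
\end{proof}

\subsection{Interpolation}

\begin{prop}
  \label{prop:interpolation}
  Let $\lambda\neq0$. If $\lambda\in\{-1,-2\}$, assume also that
  $\mu\lambda\neq\pm1$. Then $P(\mu,x)\red P(\mu,\lambda)$.
\end{prop}

\begin{proof}
  First let $\lambda\notin\{-1,-2\}$. The real number $1+\lambda$ is
  not $0$ or $\pm1$, so its powers are distinct. By \eqref{eq:clone},
  the queries $G_1,\dots,G_{n+1}$ yield the values of $P(G;\mu,x)$ at
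  $n+1$ distinct points of polynomial bit size. As the degree is at
  most $n$, we can interpolate.

  Now let $\lambda\in\{-1,-2\}$ and put $T(x)=2x/(1+\mu^2x^2)$. By
  \eqref{eq:twin} we have $P(\mu,T(t))\red P(\mu,t)$ for all
  $t\in\QQ$. The assumptions give $T(\lambda)\notin\{0,\lambda\}$.
  Thus the first case applies to $T(\lambda)$, unless $T$ sends $-1$
  to $-2$ (so $\mu=0$) or $-2$ to $-1$ (so $\mu^2=3/4$). Then it
  applies to $T(T(\lambda))$, which is $-4$ or $-8/7$, respectively.
\end{proof}

\section{Complexity of Evaluating the Interlace Polynomial}

\subsection{Identifying hard lines}

Let $G=(V,E)$ be a loopless graph with $n$ vertices, none of them
isolated, and $m$ edges. For each edge $\{v,w\}$ we write down three
equations over $\F_2$:
\begin{equation}
  \label{eq:three}
  z_v=1,\qquad z_w=1,\qquad z_v+z_w=1.
\end{equation}
Let $L$ be the set of these $3m$ equations, where equations from
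different edges count as different. Let $H$ be the bipartite graph on
$V\cup L$ that joins each equation to the variables occurring in it.
For $b\in\{0,1\}$, let $H^b$ be $H$ together with a new vertex $r$
that is adjacent to all of $L$ and has a loop if and only if
$b=1$.\footnote{For assertion (c), $b=0$ is enough. The loop serves
  only to include the line $u=-1$.}

\begin{lem}
  \label{lem:coefficient}
  The coefficient of $x^{n+2m+1}$ in
  $P(H^b;u,x)-(1+xu^2)P(H;u,x)$ is
  \[ (u^b-u^2)\,u^{2n}\vc(G). \]
\end{lem}

\begin{proof}
  For $S\subs V$ and $B\subs L$, let $C=C_{S,B}$ be the $S\times B$
  incidence matrix between variables and equations. The adjacency
  matrices of $H[S\cup B]$ and $H^b[S\cup B\cup\{r\}]$ are
  \[
    \begin{array}{c|cc}
        & S   & B\\ \hline
      S & 0   & C\\
      B & C^T & 0
    \end{array}
    \qquad\text{and}\qquad
    \begin{array}{c|ccc}
        & S   & B      & r\\ \hline
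      S & 0   & C      & 0\\
      B & C^T & 0      & \one\\
      r & 0   & \one^T & b
    \end{array}\;,
  \]
  where $\one$ is a column of ones. The first matrix has rank
  $2\rk C$. Call $(S,B)$ \emph{solvable} if $\one$ lies in the column
  space of $C^T$, that is, if the equations in $B$ have a common
  solution $z\in\F_2^V$ that vanishes outside $S$.

  If $(S,B)$ is solvable, we can clear $\one$ and $\one^T$ using the
  columns and rows in $S$. So the second matrix has rank $2\rk C+b$.
  Otherwise, appending column $r$ to the first matrix raises its rank
  (look at the rows in $B$), and then appending row $r$ raises it
  again (look at the columns in $B$). So the second matrix has rank
  $2\rk C+2$. The pairs that are not solvable therefore cancel in the
  difference, and we are left with
  \begin{equation}
    \label{eq:difference}
    P(H^b;u,x)-(1+xu^2)P(H;u,x)
    =(u^b-u^2)\sum_{\substack{(S,B)\\ \text{solvable}}}
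      x^{|S|+|B|+1}u^{2\rk C_{S,B}}.
  \end{equation}

  A vector $z$ satisfies none of the equations \eqref{eq:three} if
  $z_v=z_w=0$, and exactly two of them otherwise. Hence it satisfies
  at most $2m$ equations of $L$, with equality if and only if it is
  the indicator vector of a vertex cover. The solvable pairs with
  $|S|+|B|=n+2m$ are thus the pairs $(V,B_z)$, where $z$ is such a
  vector and $B_z$ is the set of equations it satisfies. Any two of
  the equations \eqref{eq:three} determine $z_v$ and $z_w$, and every
  vertex lies on an edge, so $z$ is the only solution of $B_z$.
  Consequently, different covers give different pairs, and
  $\rk C_{V,B_z}=n$ for each of them. The claim now follows from
  \eqref{eq:difference}.
\end{proof}

\begin{prop}
  \label{prop:lines}
  For every $\mu\neq1$ the problem $P(\mu,x)$ is \SP-hard.
\end{prop}

\begin{proof}
  By Theorem~\ref{thm:valiant} it suffices to compute $\vc(G)$. If
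  $\mu=0$, note that $P(G;0,1)$ counts independent sets and so equals
  $\vc(G)$. If $\mu\neq0$, use Lemma~\ref{lem:coefficient} with $b=1$
  for $\mu=-1$ and with $b=0$ otherwise. The factor
  $(\mu^b-\mu^2)\mu^{2n}$ is nonzero, and we divide by it.
\end{proof}

\subsection{Identifying two easy points}

The next proposition plays no part in the hardness proof. It shows
that two points have to be removed from assertion (c).

\begin{prop}
  \label{prop:easy}
  The problems $q(2,-1)$ and $q(0,-1)$ are solvable in polynomial
  time.
\end{prop}

\begin{proof}
  Let $M$ be the $n\times n$ adjacency matrix of $G$ and $I_n$ the
  identity matrix. The first point is covered by the known formula
  \[ q(G;2,-1)=(-1)^n(-2)^{n-\rk(M+I_n)}, \]
  see \cite{BBCP} for loopless graphs and \cite{BrH} for graphs with
  loops.

  For the second point, $q(G;0,-1)=\sum_A(-1)^{|A|}2^{|A|-\rk(G[A])}$.
  The power of $2$ is the size of a kernel. It counts the
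  $z\in\F_2^V$ with
  \[ \{v\mid z_v=1\}\subs A\subs\{v\mid (Mz)_v=0\}. \]
  For fixed $z$, the sum of $(-1)^{|A|}$ over these $A$ vanishes
  unless the two outer sets coincide, which means $(M+I_n)z=\one$.
  Writing $|z|$ for the number of ones in $z$, we obtain
  \[ q(G;0,-1)=\sum_{z:\,(M+I_n)z=\one}(-1)^{|z|}. \]
  This is $0$ if there is no solution or if $\ker(M+I_n)$ contains a
  vector of odd weight. Otherwise it is $(-1)^{|z|}2^{n-\rk(M+I_n)}$
  for any solution $z$. Gaussian elimination finds the value.
\end{proof}

\subsection{Summing up}

\begin{thm}
  \label{thm:main}
  Let $\xi,\upsilon\in\QQ$.
  \begin{enumerate}
  \item If $\xi=\upsilon$ or $(\xi,\upsilon)\in\{(0,-1),(2,-1)\}$,
    then $q(\xi,\upsilon)$ is solvable in polynomial time.
  \item If $\xi\neq1$, then $q(\xi,1)$ and $q(x,1)$ are equivalent
    under polynomial time Turing reductions.
  \item If $\xi\neq\upsilon$, $\upsilon\neq1$ and
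    $(\xi,\upsilon)\notin\{(0,-1),(2,-1),(2,0)\}$, then
    $q(\xi,\upsilon)$ is \SP-hard.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) We have $q(G;\xi,\xi)=\xi^{|V|}$, and
  Proposition~\ref{prop:easy} covers the two points.

  (2) The polynomial $q(G;x,1)$ is the sum of $(x-1)^{|A|}$ over all
  $A$ for which $G[A]$ has full rank. An induced subgraph of $G_k$ of
  full rank contains at most one copy of each vertex, so each such $A$
  accounts for $k^{|A|}$ of them. Hence
  $q(G_k;\xi,1)=q(G;1+k(\xi-1),1)$, and we interpolate from
  $k=1,\dots,|V|+1$. The converse reduction is a substitution.

  (3) Put $\lambda=\upsilon-1\neq0$ and $\mu=(\xi-1)/\lambda\neq1$. By
  \eqref{eq:qP}, the problem $q(\xi,\upsilon)$ is the problem
  $P(\mu,\lambda)$. The case excluded in
  Proposition~\ref{prop:interpolation} is $\upsilon\in\{0,-1\}$
  together with $\xi\in\{0,2\}$, and our hypothesis rules out these
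  four points. So $P(\mu,x)\red q(\xi,\upsilon)$, and
  Proposition~\ref{prop:lines} finishes the proof.
\end{proof}

The point $(2,0)$ lies on the line $y-1=-(x-1)$, about which assertion
(c) of Section~\ref{ssec:previous} says nothing. So part~(3) covers
every point of (c) except the two easy ones. Restricting it to the
lines $y=2$ and $x=1$ gives

\begin{cor}
  Evaluating $q_R$ at $\xi$ is \SP-hard for every $\xi\neq2$.
  Evaluating $I$ at $\lambda$ is \SP-hard for every
  $\lambda\neq0$. \qed
\end{cor}

\begin{rem}
  Whistler \cite[Theorem~A]{Whi} shows that $q(2,1)$ is \SP-hard. By
  part~(2), so is $q(\xi,1)$ for every $\xi\neq1$. Together with his
  result, Theorem~\ref{thm:main} classifies all points of $\QQ^2$
  other than $(2,0)$.
\end{rem}

\end{document}
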